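\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Geometrically dual spheres from embedded caps]{Geometrically dual spheres from embedded caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Powell, Ray, and Teichner proved the $4$-dimensional disc embedding theorem with geometrically dual spheres by modifying the construction of gropes and towers in the Freedman--Quinn proof. We give a short deduction of their theorem from the Freedman--Quinn theorem without duals. We apply the latter once, to all the caps of an embedded surface. Half of the embedded caps produce the discs, and the other half produce the dual spheres.
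\end{abstract}
\maketitle

\section{Introduction}

The \emph{disc embedding theorem} \cite[Theorem~5.1A]{FQ} grew out of the work of Casson \cite{Casson} and Freedman \cite{F82,F84}. It finds locally flat embedded discs in a $4$-manifold with good fundamental group, starting from immersed discs with suitable algebraically dual spheres. Many applications also require the embedded discs to have \emph{geometrically} dual spheres, since these control the fundamental group of the complement.

Powell, Ray, and Teichner \cite{PRT} observed that the proof in \cite{FQ} yields the discs but not the spheres. They supplied the spheres by rebuilding the passage from immersed discs to capped gropes and towers, so that duals survive each stage.

In this article we show that the Freedman--Quinn proof can be left as it is. The theorem with geometrically dual spheres follows from the \emph{statement} of the theorem without them. The deduction uses no towers, higher gropes, or Whitney discs.

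\subsection{The disc embedding theorem}

We write $\lambda$ for the equivariant intersection number and $\mu$, $\wt\mu$ for the self-intersection number and its reduced version; see Section~\ref{sec:definitions}. Spheres $\{g_i\}$ are \emph{geometrically dual} to surfaces $\{f_i\}$ if $g_i$ meets $f_i$ in a single transverse point and misses $f_j$ for $j\neq i$. An immersed sphere is \emph{framed} if its normal bundle is trivial. We prove the following, which is the main theorem of \cite{PRT}.

\begin{theoremalpha}[Disc embedding theorem, {\cite[Theorem~A]{PRT}}]\label{thm:A}
Let $M$ be a connected topological $4$-manifold whose fundamental group is good. Let $f_1,\dots,f_k\colon (D^2,S^1)\to(M,\partial M)$ be continuous maps whose boundaries form a locally flat link, and let $g_1,\dots,g_k\colon S^2\to M$ satisfy
\[
\lambda(f_i,g_j)=\delta_{ij},\qquad \lambda(g_i,g_j)=0,\qquad \wt\mu(g_i)=0\qquad\text{for all }i,j.
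\]
Then there are pairwise disjoint, locally flat, properly embedded discs $\{\ol f_i\}$ with $\ol f_i|_{S^1}=f_i|_{S^1}$, and a generically immersed collection of framed spheres $\{\ol g_i\}$ geometrically dual to $\{\ol f_i\}$, with each $\ol g_i$ homotopic to $g_i$.

If $f_i$ is a generic immersion, then $\ol f_i$ can be chosen to induce the same framing of the boundary circle as $f_i$.
\end{theoremalpha}

Here $M$ need not be compact or orientable. A group is \emph{good} if it has the $\pi_1$-null disc property of \cite{FT}, as in \cite[Definition~3.2]{PRT}. Solvable groups and groups of subexponential growth are good \cite{FQ,FT,KQ}, and further examples are given in \cite{Krushkal}. The recent preprint \cite{OpenAI} announces that nonabelian free groups are not. We use goodness only through the next result.

\begin{theorem}[Disc embedding without duals, {\cite[Theorem~5.1A]{FQ}}]\label{thm:FQ}
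Let $N$ be a connected smooth $4$-manifold with good fundamental group, and let $\{c_i\}$ be a finite collection of smooth, generically immersed discs in $N$, bounded by a link in $\partial N$. Suppose there are framed, generically immersed spheres $\{s_i\}$ with $\lambda(c_i,s_j)=\delta_{ij}$ and $\lambda(s_i,s_j)=0=\mu(s_i)$ for all $i,j$. Then there are pairwise disjoint topological embeddings $h_i\colon D^2\times D^2\to N$, with $h_i^{-1}(\partial N)=S^1\times D^2$, such that $h_i|_{S^1\times D^2}$ is a smooth tubular neighbourhood of $\partial c_i$ with the framing induced by $c_i$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:FQ} is the smooth-input case of the part of \cite[Theorem~5.1A]{FQ} that is unaffected by the gap, as \cite[Remark~1.3]{PRT} confirms. It gives no geometric duals and no control of the fundamental group of the complement. This is a real limitation, since an embedded sphere with an algebraic dual need not have a geometric one (see \cite{Sato} and \cite[Section~1]{PRT}). The main ingredients of Theorem~\ref{thm:FQ} are also quoted in \cite{PRT}; we recall them in Section~\ref{sec:without}.
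\end{remark}

\begin{remark}
We apply Theorem~\ref{thm:FQ} in a manifold with the same fundamental group as $M$. The proof therefore shows, for an arbitrary group $\pi$, that if disc embedding without duals holds in all smooth $4$-manifolds with fundamental group $\pi$, then Theorem~\ref{thm:A} holds for $\pi$.
\end{remark}

\subsection{Outline of the proof}

Suppose for simplicity that there is one disc $f$, with algebraic dual $g$. By adding tubes we turn $f$ into an embedded surface $\Sigma$ that is trivial on fundamental groups and meets $g$ exactly once. The exterior $N$ of $\Sigma$ then has the same fundamental group as $M$. The curves of a symplectic basis $\{\alpha_r,\beta_r\}$ of $\Sigma$ bound immersed caps in $N$. The normal circle bundles over these curves provide algebraic duals for the caps, so Theorem~\ref{thm:FQ} embeds all the caps disjointly.

Compressing $\Sigma$ along the $\alpha$-caps gives an embedded disc, but $g$ may intersect these caps. The unused $\beta$-caps repair this. Two copies of the embedded cap on $\beta_r$, joined by an annulus, form a sphere $S_r$ that misses $\Sigma$ and is geometrically dual to the cap on $\alpha_r$. We tube $g$ into the $\{S_r\}$ to move it off the $\alpha$-caps. Each $S_r$ bounds a ball in $M$, so the homotopy class of $g$ is unchanged.

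Thus no geometric dual has to survive the application of Theorem~\ref{thm:FQ}. The spheres $S_r$ are assembled afterwards from its output.

\subsection{Relation to earlier work}

Two proofs of Theorem~\ref{thm:A} appear in \cite{PRT}. The main one maintains successive families of dual capped tori in nested collars, and repeatedly separates their caps from those of a growing grope. The other, due to a referee \cite[Remark~1.4]{PRT}, separates the duals from the tower caps using further Whitney discs, and then follows them through the tower and skyscraper arguments. In \cite[Remark~2.4]{PRT} a trick of Casson is used to deduce the special case of hyperbolic pairs of spheres from the theorem without duals, and it is explained that this trick does not give the general case.

The individual moves below are classical. Trading intersections for genus is how the proof in \cite[Section~5.1]{FQ} begins. The sphere $S_r$ is the standard transverse sphere to a cap made from two copies of the dual cap \cite[Chapter~2]{FQ}. Kim, Powell, and Teichner \cite[Section~3]{KPT} apply disc embedding to one cap from each dual pair of a grope and then compress, and a similar configuration, with product tori providing the algebraic duals, appears in \cite[Section~2]{OpenAI}. The idea of preserving the class of $g_i$ by tubing only into null-homotopic spheres is taken from \cite[Lemma~4.4]{PRT}. What we believe to be new is that embedding \emph{both} caps of each pair yields the geometric duals.

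\subsection*{Conventions}
Manifolds are based and surfaces come with whiskers. We round corners without comment, write $I=[-1,1]$, and regard $D^2$ as the unit disc in $\mathbb{C}$.

\subsection*{Outline}
Section~\ref{sec:definitions} recalls the operations we need, and Section~\ref{sec:caps} constructs the surface, its caps, and their algebraic duals. We prove Theorem~\ref{thm:A} for smooth input in Section~\ref{sec:proof}, and reduce the general case to this one in Section~\ref{sec:top}. Section~\ref{sec:without} is included only for comparison with \cite{PRT}.

\section{Definitions and operations}\label{sec:definitions}

Until Section~\ref{sec:top}, $M$ is a connected smooth $4$-manifold, with fundamental group $\pi$, orientation character $w$, and universal cover $\wt M$. A \emph{generic immersion} of a surface is an immersion whose only singularities are transverse double points in the interior.

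We use the standard properties of intersection numbers \cite[Chapter~5]{Wall}, \cite[Section~1.7]{FQ}. The pairing $\lambda$ takes values in $\Z[\pi]$. It is linear in the first variable and hermitian for the involution $\ol\gamma=w(\gamma)\gamma^{-1}$. The invariant $\mu$ takes values in the additive quotient $\Z[\pi]/\langle\gamma-\ol\gamma\rangle$. Its image $\wt\mu$ in the further quotient by $\Z\cdot1$ is a homotopy invariant. For a disc or sphere $a$, and a sphere $b$ with normal Euler number $e(b)$, we have
\begin{equation}\label{eq:wall}
\mu(a+b)=\mu(a)+\mu(b)+\lambda(a,b),\qquad \lambda(b,b)=\mu(b)+\ol{\mu(b)}+e(b),
\end{equation}
where $a+b$ is the connected sum. Adding a local cusp changes $\mu$ by $\pm1$ and $e$ by $\mp2$, and the parity of $e(b)$ is a homotopy invariant. In particular:
\begin{equation}\label{eq:normalise}
\text{if $\lambda(b,b)=0=\wt\mu(b)$, then $b$ is homotopic to a framed generic immersion with $\mu=0$.}
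\end{equation}

A surface in $M$ is \emph{$\pi_1$-null} if each component lifts to $\wt M$. An oriented $\pi_1$-null surface has orientable normal bundle. A framing of its boundary then determines a \emph{relative Euler number} for each component, which vanishes exactly when the framing extends.

Let $B\cong D^2\times I$ be a $3$-ball embedded in $M$. If a surface contains $D^2\times\partial I$, we \emph{add a tube} by replacing these two discs with $S^1\times I$. The reverse operation is \emph{compression}. These operations preserve the relative Euler number of an oriented $\pi_1$-null surface, provided the result is again oriented and $\pi_1$-null. Indeed, a vector field normal to $B$ is a nowhere zero normal field on both the removed part and the added part, and we can use the same extension of it over the rest of the surface.

Finally, suppose a surface $A$ meets a connected surface $C$ transversely at $x$, and a sphere $S$ meets $C$ transversely in a single point $y$. To \emph{tube $A$ into $S$} \cite{Norman}, remove small discs about $x$ in $A$ and about $y$ in $S$, and join the resulting circles by the normal circle bundle of $C$ over an arc from $x$ to $y$. This removes $x$ from $A\cap C$ and replaces $A$ by a connected sum with $S$. If $S$ is framed, the relative Euler number of $A$ does not change.

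\section{Constructing capped surfaces with dual spheres}\label{sec:caps}

In this section $F=\{f_i\}$ is a smooth, generically immersed collection of discs bounded by a link in $\partial M$, and $G=\{g_i\}$ is a generically immersed collection of framed spheres transverse to $F$, with
\[
\lambda(f_i,g_j)=\delta_{ij}\quad\text{and}\quad\lambda(g_i,g_j)=0=\mu(g_i)\quad\text{for all }i,j.
\]
No assumption is made on $\pi$.

\begin{lemma}\label{lem:surface}
There is a compact, oriented, $\pi_1$-null, properly embedded surface $\Sigma\subseteq M$, with components $\Sigma_1,\dots,\Sigma_k$, such that $\partial\Sigma_i=\partial f_i$, the framing of this circle induced by $f_i$ extends over $\Sigma_i$, and $G$ is geometrically dual to $\{\Sigma_i\}$.
\end{lemma}

\begin{proof}
Let $x_{ii}\in\Z[\pi]$ represent $\mu(f_i)$, and set $x_{ij}=\lambda(f_i,f_j)$ for $i<j$ and $x_{ij}=0$ for $i>j$. By connected sums with parallel copies of the $g_j$, replace $f_i$ with $f_i-\sum_jx_{ij}g_j$. The boundary framings are unchanged because the $g_j$ are framed. By \eqref{eq:wall} and the hypotheses on $G$, we now have $\mu(f_i)=0$ and $\lambda(f_i,f_j)=0$ for $i\neq j$, and still $\lambda(f_i,g_j)=\delta_{ij}$.

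Hence the double points of $F$, and all points of $F\cap G$ except for one point $p_i\in f_i\cap g_i$ for each $i$, can be arranged in cancelling pairs. This means that the sheets can be ordered so that paired points involve the same ordered pair of components, and have the same group element and opposite signs. At points of $F\cap G$ we take $G$ to be the second sheet.

Join the points of each pair by an embedded arc in the second sheet. Choose these arcs to be disjoint and to avoid all other double points of $F\cup G$, which is possible because an interior arc does not separate a surface. For each pair, add a tube to the first sheet, using as $B$ the normal disc bundle of the second sheet over the arc. This removes the pair and creates no intersections. The result is an embedded surface $\Sigma$ with $\Sigma\cap G=\{p_1,\dots,p_k\}$.

Since paired points have the same group element, each tube on $f_i$ lifts to $\wt M$ with both ends on one fixed lift of $f_i$. Since they have opposite signs, the tube respects the orientation. So $\Sigma$ is $\pi_1$-null and oriented, and its relative Euler numbers are still zero.
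\end{proof}

Choose simple closed curves $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ in the interior of $\Sigma$, avoiding the $p_i$, where $n$ is the total genus. We require that $\alpha_r$ meets $\beta_r$ transversely in one point and that there are no other intersections.

\begin{lemma}\label{lem:caps}
There is a closed tubular neighbourhood $\Sigma\times D^2$ of $\Sigma$, meeting each $g_i$ in $\{p_i\}\times D^2$, whose exterior $N$ has the following properties.
\begin{enumerate}
\item The inclusion $N\to M$ induces an isomorphism on fundamental groups.
\item The curves $\alpha_r\times\{1\}$ and $\beta_r\times\{-1\}$ bound generically immersed discs $a_r$ and $b_r$ in $N$. These discs induce the \emph{product framing}, given by parallel curves in $\Sigma\times\{\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the curves is null-homotopic in $M$, so it bounds a generically immersed disc that leaves $\Sigma$ in a normal direction. Choose the two directions at $\alpha_r\cap\beta_r$ to be opposite. The obstruction to extending the normal field of the curve in $\Sigma$ to a nowhere zero normal field on the disc is an integer. A boundary twist \cite[Section~1.3]{FQ} changes it by $\pm1$, at the cost of an interior intersection with $\Sigma$. Make all the obstructions zero by boundary twists away from the points $\alpha_r\cap\beta_r$. Then remove every interior intersection of the discs with $\Sigma_i$ by tubing into a parallel copy of $g_i$. The obstructions remain zero because $g_i$ is framed.

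Along $\alpha_r$ take the unit normal field to $\Sigma$ that points into the disc, and along $\beta_r$ take the one that points away from the disc. These agree at $\alpha_r\cap\beta_r$. They extend to a unit section of the oriented normal bundle of $\Sigma$, since $\Sigma$ deformation retracts to a graph containing all the curves. Trivialise the bundle using this section. We can then choose a thin tubular neighbourhood $\Sigma\times D^2$ that meets $g_i$ in $\{p_i\}\times D^2$ and meets the discs in $\alpha_r\times[0,1]$ and $\beta_r\times[-1,0]$. The remaining parts of the discs are the required $a_r$ and $b_r$.

By general position $N$ is connected and $\pi_1(N)\to\pi$ is onto, with kernel normally generated by the meridians $\{p_i\}\times S^1$. These bound the discs $g_i\cap N$, so the kernel is trivial.
\end{proof}

We call the $a_r$ and $b_r$ \emph{caps}. They may intersect each other and $G$ arbitrarily.

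\begin{lemma}\label{lem:duals}
List the caps as $c_1,\dots,c_{2n}$. There are framed, generically immersed spheres $s_1,\dots,s_{2n}$ in $N$ with $\lambda(c_\ell,s_m)=\delta_{\ell m}$ and $\lambda(s_\ell,s_m)=0=\mu(s_\ell)$ for all $\ell,m$.
\end{lemma}

\begin{proof}
If $c_m=a_r$, let $\gamma\subseteq\Sigma$ be a parallel copy of $\beta_r$, and if $c_m=b_r$, let $\gamma$ be a parallel copy of $\alpha_r$. Push the torus $\gamma\times S^1\subseteq\partial N$ slightly into $N$ and call it $T_m$. It meets $c_m$ transversely in one point and misses the other caps.

By Lemma~\ref{lem:caps}(1), the preimage $\wt N$ of $N$ in $\wt M$ is the universal cover of $N$. The torus $T_m$ bounds a solid torus in $M$ whose core $\gamma$ is null-homotopic. This solid torus lifts to $\wt M$, so $T_m$ lifts to $\wt N$, and the lift is null-homologous in $\wt M$. Let $s_m\in\pi_2(N)\cong H_2(\wt N)$ be the class of the lift. Intersection numbers with the caps depend only on homology classes in $\wt N$, so for a suitable choice of lift and orientation we have $\lambda(c_\ell,s_m)=\delta_{\ell m}$.

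The image of $s_m$ in $\pi_2(M)\cong H_2(\wt M)$ is zero. As $N$ and $M$ have the same fundamental group, $\lambda(s_\ell,s_m)$ and $\wt\mu(s_m)$ can be computed in $M$, where they vanish. Now apply \eqref{eq:normalise} in $N$.
\end{proof}

\section{Proof of the disc embedding theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} for smooth input]
Assume that $M$ is smooth and that $F=\{f_i\}$ is a smooth generic immersion. By \eqref{eq:normalise} and general position, after a homotopy of $G=\{g_i\}$ we are in the setting of Section~\ref{sec:caps}. We use the surface $\Sigma$, the curves, and the exterior $N$ constructed there.

\smallskip
\emph{Step 1: embed all the caps.}
Choose thin annular neighbourhoods $\alpha_r\times I$ and $\beta_r\times I$ of the curves in $\Sigma$. Consider the disjoint arcs
\[
J_+=\{z\in S^1\mid \re z\geq\tfrac34\},\qquad J_-=\{z\in S^1\mid \re z\leq\tfrac12\},
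\]
each parametrised by $I$ so that $0$ corresponds to $\pm1\in J_\pm$. The solid tori $\alpha_r\times I\times J_+$ and $\beta_r\times I\times J_-$ are disjoint tubular neighbourhoods in $\partial N$ of the boundaries of the caps, with the product framing.

The group $\pi_1(N)\cong\pi$ is good, so by Lemma~\ref{lem:duals} we may apply Theorem~\ref{thm:FQ} to all $2n$ caps in $N$. By uniqueness of tubular neighbourhoods, we obtain pairwise disjoint topological $2$-handles
\[
h_r,\,h_r'\colon D^2\times I\times I\longrightarrow N,\qquad r=1,\dots,n,
\]
attached by the product identifications to $\alpha_r\times I\times J_+$ and $\beta_r\times I\times J_-$ respectively.

Let $W\subseteq M$ be the union of $\Sigma\times D^2$ and these handles. The attaching maps are smooth, so $W$ has a smooth structure of its own, which need not agree with that of $M$ on the handles. By invariance of domain, the interior of $W$ is open in $M$. Define
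\[
C_r=(\alpha_r\times[0,1])\cup h_r(D^2\times\{0\}\times\{0\}),\qquad K=\Sigma\cup C_1\cup\dots\cup C_n.
\]
The $C_r$ are pairwise disjoint discs, smoothly embedded in $W$, with $C_r\cap\Sigma=\alpha_r$.

\smallskip
\emph{Step 2: build dual spheres from the $\beta$-handles.}
Let $\Delta=\{z\in D^2\mid\re z\leq\frac12\}$. Its boundary is the union of $J_-$ and the chord $\delta=\{z\in D^2\mid\re z=\frac12\}$. The space
\[
(\beta_r\times\Delta)\cup h_r'(D^2\times\{0\}\times I)
\]
is a solid torus with a $3$-dimensional $2$-handle attached along a longitude, so it is a $3$-ball. Its boundary
\[
S_r=(\beta_r\times\delta)\cup h_r'(D^2\times\{0\}\times\partial I)
\]
is therefore a sphere that is null-homotopic in $M$.

The sphere $S_r$ misses $\Sigma$, because $0\notin\delta$. Its two discs miss $K$, because the handles are disjoint and $\partial\delta$ misses $[0,1]$. Its annulus meets $K$ only in the point $(\alpha_r\cap\beta_r)\times\{\frac12\}$, where it crosses $C_r$ transversely. Thus \emph{$S_r$ meets $K$ in exactly one point, which is a transverse intersection with $C_r$.}

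\smallskip
\emph{Step 3: move $G$ off the discs $C_r$.}
In this step we treat the $g_i$ simply as continuous maps. Since $g_i$ meets $\Sigma\times D^2$ only in $\{p_i\}\times D^2$, it meets $C_r$ in a compact subset of the interior of the handle $h_r$. Apply smooth approximation and transversality in the coordinates of that handle. After a homotopy supported there, $g_i$ meets $C_r$ in finitely many transverse points.

At each such point, tube $g_i$ into $S_r$ along an arc in the interior of $C_r$. By Step~2, the tube and the punctured sphere lie in $M\sm K$. The resulting map $g_i'\colon S^2\to M$ therefore meets $K$ only at $p_i$, and it still contains the disc $\{p_i\}\times D^2$. It is a connected sum of $g_i$ with null-homotopic spheres, so it is homotopic to $g_i$.

\smallskip
\emph{Step 4: compress along the discs $C_r$.}
For $0<\varepsilon<1$, thicken $C_r$ to the $3$-ball
\[
B_r=(\alpha_r\times[-\varepsilon,\varepsilon]\times[0,1])\cup h_r(D^2\times[-\varepsilon,\varepsilon]\times\{0\}).
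\]
These balls are pairwise disjoint, and $B_r\cap\Sigma$ is the annulus $\alpha_r\times[-\varepsilon,\varepsilon]$. By compactness, for small $\varepsilon$ they miss all the $g_i'$. Compress $\Sigma$ along $B_1,\dots,B_n$. This turns each $\Sigma_i$ into a disc $\ol f_i$ with boundary $\partial f_i$.

The discs $\ol F=\{\ol f_i\}$ are disjoint. They are smooth in $W$ and, away from $\partial M$, lie in its interior, so they are locally flat in $M$. Compression does not change the relative Euler numbers, so by Lemma~\ref{lem:surface} the disc $\ol f_i$ induces the same boundary framing as $f_i$. By construction $g_i'$ meets $\ol F$ only at $p_i\in\ol f_i$, and does so transversely.

Finally, $M\sm\ol F$ is an open subset of the smooth manifold $M$. Keeping a small disc about each $p_i$ fixed, perturb the rest of the $g_i'$ within $M\sm\ol F$ to obtain a smooth, generically immersed collection $\{\ol g_i\}$. Since $\ol g_i$ is homotopic to the framed sphere $g_i$, its Euler number is even. Add local cusps away from $\ol F$ to make it zero. The spheres $\{\ol g_i\}$ are now framed and geometrically dual to $\{\ol f_i\}$, and $\ol g_i$ is homotopic to $g_i$, as required.
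\end{proof}

\begin{remark}
Suppose that $\mu(f_i)=0$ and $\lambda(f_i,f_j)=0$ for $i\neq j$ from the start. Then the first paragraph of the proof of Lemma~\ref{lem:surface} can be omitted, and the argument works for any framed algebraic duals $G$. Adding tubes and compressing do not change the homology class of a lift to $\wt M$, so by the Hurewicz theorem $\ol f_i$ is then homotopic to $f_i$ relative to the boundary.
\end{remark}

\section{From smooth to topological input}\label{sec:top}

Section~\ref{sec:proof} did not use topological transversality, the existence of topological normal bundles, or smoothing theory. This matters because those results depend on the smooth-input case of Theorem~\ref{thm:A}; see \cite[Remark~6.1]{PRT}. With that case established, we may use Quinn's smoothing theorem, as is also done in \cite[Section~6]{PRT}. It states that the complement of an interior point in a connected topological $4$-manifold admits a smooth structure extending any given one on the boundary \cite{Quinn}, \cite[Theorem~8.2]{FQ}.

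\begin{proof}[Proof of Theorem~\ref{thm:A} in general]
Locally flat links in $3$-manifolds are tame \cite{Bing}, so $\partial M$ has a smooth structure in which $\partial F$ is smooth. Extend it over $M'=M\sm\{q\}$, for an interior point $q$. By general position in a chart about $q$, the pair $(M,M')$ is $3$-connected. So $M'$ has the same $\pi_1$ and $\pi_2$ as $M$, and we can homotope $F$ and $G$ into $M'$, relative to $\partial F$. A further homotopy makes them smooth generic immersions. The hypotheses on intersection numbers still hold in $M'$.

Suppose that the original $f_i$ was a generic immersion, inducing the boundary framing $\varphi_i$. For any generically immersed disc with boundary $\partial f_i$, consider a push-off whose boundary is displaced using $\varphi_i$. Each double point contributes two intersections between the disc and its push-off. So their mod $2$ intersection number is the relative Euler number of the disc with respect to $\varphi_i$, reduced mod $2$. This intersection number is invariant under homotopy relative to the boundary, and it vanishes for the original disc. The new smooth disc therefore has even relative Euler number, and after adding local cusps it induces $\varphi_i$.

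Now apply the smooth-input case in $M'$, and include the resulting discs and spheres into $M$.
\end{proof}

\section{The theorem without dual spheres}\label{sec:without}

We have quoted Theorem~\ref{thm:FQ}, whereas \cite{PRT} quotes its three main ingredients. These are grope height raising \cite[Proposition~2.7]{FQ}, the $\pi_1$-null disc property, and the existence of a topological $2$-handle, with the same attaching region, in any $1$-storey capped tower with at least four surface stages \cite[Chapters~3 and~4]{FQ}. So that the two proofs can be compared from the same starting point, we summarise the passage from these ingredients to Theorem~\ref{thm:FQ}. It is essentially the argument of \cite[pp.~86--87 and Lemma~3.3]{FQ}, and nothing above depends on this summary.

Section~\ref{sec:caps} converts discs satisfying the hypotheses of Theorem~\ref{thm:FQ} into a surface whose caps satisfy the same hypotheses in its exterior. Doing this twice gives capped gropes of height two. Casson's finger moves make the caps and their duals geometrically dual. Each of the three layers now has framed geometric duals in the exterior of the layers beneath it. By tubing, the bottom stage acquires framed geometric duals that miss the other two layers.

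In a thin neighbourhood of these capped gropes, raise the height and make the caps disjoint, apply the $\pi_1$-null disc property to the top stages, and contract once. This leaves capped gropes of height four whose double point loops are null-homotopic in the ambient manifold. Attach null homotopies to these loops and correct their framings by boundary twists. Remove their intersections with the capped gropes by pushing down and tubing into the duals. The result is a collection of $1$-storey capped towers, which contain the required handles.

The tower caps may intersect the duals, and this is the gap identified in \cite{PRT}. It has no effect on Theorem~\ref{thm:FQ}, and Section~\ref{sec:proof} shows that these intersections never need to be removed.

\end{document}
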